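\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\newtheorem{result}{Result}

\begin{document}

\title{Anisotropic stresses in a radiating star collapsing from equilibrium: Ordering of collapse, black hole threshold and a sharp redshift bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how pressure anisotropy affects radiative collapse without assuming a separable metric. Among shear-free stars with the same sequence of spatial geometries and the same central heat loss, increasing $p_t-p_r$ delays the horizon and lowers the black hole mass. For any static star with inward gravity we construct solutions in which this mass tends to zero at a critical anisotropy, and we find the scaling exponent exactly. For a class of initial stars, an arbitrarily small anisotropy suffices and the energy conditions hold. We also obtain, as a function of the anisotropy, the sharp surface redshift beyond which a regular, bound, shear-free star obeying Buchdahl's density condition must form a black hole. For $p_r\ge p_t$ it is $2+2\sqrt2$.
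\end{abstract}

\maketitle

\section{\label{sec1}Introduction}
Whether a massive star that has lost its equilibrium ends as a black hole, and how much mass it keeps, depends on its internal stresses and on the energy it radiates. The dust cloud of Oppenheimer and Snyder~\cite{OS} has neither stress nor radiation. Both could be included once the exterior metric of Vaidya~\cite{Vaidya} and the matching conditions of Santos~\cite{Santos} were available. With these tools de Oliveira, Santos and Kolassis~\cite{OSK} described a star which leaves a static state with a separable metric, and their model has been the standard one since~\cite{Bonnor}.

Unequal radial and tangential pressures are expected in dense matter~\cite{BL,HS}. Sharma and Das~\cite{SD} inserted an anisotropic extension of the Finch--Skea star~\cite{FS} into the separable model. They concluded from numerical data that $p_r>p_t$ advances the horizon, that $p_t>p_r$ delays it, and that the black hole mass is unaffected. Other particular models~\cite{Reddy,Das} and local criteria based on the acceleration~\cite{Fate} have been studied since. The separable model, however, cannot decide the question, because the motion of its surface depends only on the initial mass and radius~\cite{ST,NG}. Recent general treatments of collapse from a static state~\cite{GGM,Gov} retain separability. We know of no theorem which orders horizon times or black hole masses by the anisotropy.

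In this work we drop both separability and the Finch--Skea ansatz. We first prove such an ordering for the whole shear-free class (Result~\ref{r1}). It extends to shearing stars with an effective anisotropy. It shows that the trend proposed in Ref.~\cite{SD} is correct if the anisotropy grows faster than the inverse square of the radius, and is reversed if it grows more slowly. We next show that anisotropy can reduce the black hole mass continuously to zero, with an exact scaling law (Result~\ref{r2}), even when it is arbitrarily small and the energy conditions hold (Result~\ref{r3}). We then derive a sharp analogue of Buchdahl's bound~\cite{Buchdahl} for radiating stars (Result~\ref{r4}), and we order the causal temperature profiles (Result~\ref{r5}).

The plan is the following. Section~\ref{sec2} gives the field equations. Sections~\ref{sec3} and \ref{sec4} reduce them to a linear equation in the interior and a first order equation on the surface. The dynamical results are derived in Section~\ref{sec5} and the thermal ones in Section~\ref{sec6}. Section~\ref{sec7} discusses their scope.

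\section{\label{sec2}Equations governing the collapse}
We take the general comoving line element ($G=c=1$)
\begin{equation}
ds_-^2=-A^2dt^2+B^2dr^2+R^2d\Omega^2,\qquad 0\le r\le r_\Sigma .
\end{equation}
The interior is called regular if $A$, $B$ and $R/r$ are positive smooth functions of $(t,r^2)$ and $B=R'$ at $r=0$. Primes and dots stand for $\partial_r$ and $\partial_t$. In its rest frame the fluid has density $\rho$, pressures $p_r$, $p_t$ and outward heat flux $q$.

With $D=A^{-1}\partial_t$ and $\delta=B^{-1}\partial_r$, we define
\begin{equation}
V=-DR,\quad \Gamma=\delta R,\quad a=\frac{\delta A}{A},\quad \sigma=D\ln\frac BR,\quad \Theta=D\ln(BR^2).
\end{equation}
Thus $V$ is the infall speed, $a$ the acceleration, $\sigma$ the shear and $\Theta$ the expansion. We also need the Misner--Sharp mass~\cite{MS} and a curvature scalar of the slices,
\begin{equation}
m=\frac R2(1-\Gamma^2+V^2),\qquad S=\frac{\delta\Gamma}{R}+\frac{1-\Gamma^2}{R^2}.\label{mass}
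\end{equation}
In these variables Einstein's equations read
\begin{eqnarray}
4\pi\rho&=&3m/R^3-S-\sigma V/R,\label{rho}\\
4\pi Rp_r&=&DV-m/R^2+a\Gamma,\label{pr}\\
4\pi Rq&=&D\Gamma+aV,\label{q}\\
\Pi&=&\delta a+a^2-a\Gamma/R+S,\label{an}
\end{eqnarray}
where
\begin{equation}
\Pi=8\pi(p_t-p_r)+D\sigma+\Theta\sigma .\label{Pi}
\end{equation}
For a shear-free star $\Pi=8\pi(p_t-p_r)$, which is $-\Delta$ in the notation of Ref.~\cite{SD}. With shear, $\Pi$ is an effective anisotropy. Both $\Pi$ and $S$ are $O(r^2)$ at the centre.

\section{\label{sec3}Interior space-time}
While the surface contracts from its initial radius $R_0$, we may choose as time coordinate the \emph{stage} $t=s$ defined by $R_\Sigma=R_0e^{-s}$. We call the sequence of spatial geometries $B(s,r)$, $R(s,r)$ the \emph{path} of the collapse, and we assume $\dot R/R<0$. The path fixes $\Gamma$ and $S$, but not the speed at which it is traversed.

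On each slice we use Buchdahl's variable $x=\int_0^rRB\,dr$~\cite{Buchdahl} and put
\begin{equation}
b=a/R=A_x/A,\qquad y=Ra=R^2b .
\end{equation}
Equation~(\ref{an}) becomes
\begin{equation}
b_x+b^2=\frac{\Pi-S}{R^2},\qquad\text{that is,}\qquad A_{xx}=\frac{\Pi-S}{R^2}\,A .\label{lin}
\end{equation}
By Eq.~(\ref{q}), the heat crossing a shell per unit stage is
\begin{equation}
{\cal Q}=4\pi R^2qA=R\dot\Gamma+R^2|\dot R|\,b .\label{heat}
\end{equation}
Dividing by $R^3$ and letting $r\to0$, we see that on a given path $C(s)=b(s,0)$ is an increasing affine function of the heat lost at the centre per unit volume and stage. We call $C$ the \emph{central cooling}.

The path, $\Pi$ and $C$ determine $A$ through Eq.~(\ref{lin}), up to a factor depending on $s$. We call these data admissible if $A$ has no zero in the star. Every regular contracting solution arises from admissible data. Conversely, admissible data and any positive factor give a solution, with the matter read off from Eqs.~(\ref{rho})--(\ref{Pi}).

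For two sets of data on the same path, Eq.~(\ref{lin}) gives Sturm's identity
\begin{equation}
\partial_x\left[A_1A_2(b_2-b_1)\right]=A_1A_2\,\frac{\Pi_2-\Pi_1}{R^2}.\label{sturm}
\end{equation}
Suppose that $\Pi_1\le\Pi_2$, $C_1\le C_2$ and $A_1>0$. Then $b_2\ge b_1$ as long as $A_2>0$. Hence $A_2/A_1$ is non-decreasing and $A_2$ cannot vanish. The second set is therefore admissible, and on every shell
\begin{equation}
y_2\ge y_1,\qquad {\cal Q}_2\ge{\cal Q}_1 .\label{yord}
\end{equation}
At the surface these inequalities are strict if $\Pi_1\neq\Pi_2$ anywhere on the slice.

\section{\label{sec4}Exterior space-time and junction conditions}
Outside the star we have the Vaidya metric
\begin{equation}
ds_+^2=-\left(1-\frac{2m(v)}{\bar r}\right)dv^2-2\,dv\,d\bar r+\bar r^2d\Omega^2 .
\end{equation}
Let $H=\Gamma-V$ be Ivanov's horizon function and $\tau$ the proper time of the surface. The matching conditions are~\cite{Santos,Iv16,Iv19}
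\begin{equation}
\bar r=R,\qquad m(v)=m,\qquad \frac{dv}{d\tau}=1+z=\frac1H,\qquad p_r=q
\end{equation}
on $\Sigma$, where $z$ is the surface redshift. By Eqs.~(\ref{mass}), (\ref{pr}) and (\ref{q}), the last condition is
\begin{equation}
2R\,DH=2yH-\frac{2m}{R}=-\left[1-2(\Gamma+y)H+H^2\right],\label{Heq}
\end{equation}
which is the Riccati equation of Refs.~\cite{Iv16,Iv19}. If $H$ reaches zero, then $R=2m$ and $2R\,DH=-1$. The zero is simple, so $v\to\infty$ and $m(v)$ tends to $m_{bh}=R/2$. This is what we mean by the formation of a black hole.

On the surface $D=(V/R)\partial_s$. For $W=V^2$, Eq.~(\ref{Heq}) becomes
\begin{equation}
\dot W=\Phi(s,W,y)\equiv W+1-\Gamma^2+2\dot\Gamma\sqrt W-2y\left(\Gamma-\sqrt W\right).\label{Weq}
\end{equation}
Its solution fixes the remaining factor in the lapse through $A_\Sigma=R_\Sigma/V$.

A static star of mass $M$ has $V=0$ and $p_r=0$ on $\Sigma$. Equation~(\ref{pr}) then gives the surface values
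\begin{equation}
\Gamma_0=\sqrt{1-2M/R_0},\qquad y_0=\frac{1-\Gamma_0^2}{2\Gamma_0}.\label{static}
\end{equation}
A collapse from rest is a solution of Eq.~(\ref{Weq}) with $W(0)=0$ and $W>0$ afterwards. It need not be unique, because $\Phi$ is not Lipschitz at $W=0$. We set $\sqrt W=0$ for $W<0$ and always take the maximal solution. This is the limit as $W(0)\downarrow0$, and so describes a collapse started by a vanishingly small inward push.

\subsection*{Special case: the separable model}
Take a regular static star with potentials $A_0(r)$, $B_0(r)$, $R=r\le R_0$ and $0<2M<R_0$. Let $\Pi_0$, $S_0$ and $C_0$ be its values of $\Pi$, $S$ and $C$. Its \emph{homologous path} is
\begin{equation}
B=fB_0,\qquad R=fr,\qquad f=e^{-s}.\label{hom}
\end{equation}
This path is shear-free and has $\Gamma_\Sigma=\Gamma_0$, so that Eq.~(\ref{Weq}) reduces to
\begin{equation}
\dot V=F(V,y)\equiv\frac V2+y-\frac{\Gamma_0(y-y_0)}{V}.\label{Veq}
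\end{equation}
The separable model is the choice $\Pi=\Pi_0/f^2$, $C=C_0/f^2$. Then $A\propto A_0$ on each slice, $y_\Sigma=y_0$, and
\begin{equation}
V_{\rm sep}=2y_0(e^{s/2}-1).\label{sep}
\end{equation}
The horizon forms at $s_{\rm sep}=2\ln(R_0/2M)$, with $m_{bh}=2M^2/R_0$. No trace of $\Pi_0$ remains, in agreement with Refs.~\cite{ST,NG}.

With the normalization $A_0(R_0)=\Gamma_0$, Eq.~(\ref{static}) also fixes the constant which sets the time scale in Ref.~\cite{SD}:
\begin{equation}
n=(A_0'/B_0)_\Sigma=M/R_0^2 .
\end{equation}
All the stars in Table~I of that paper must therefore have $n\simeq0.0120~{\rm km}^{-1}$. The spread listed there, from $0.0108$ to $0.0244$, and the resulting spread of horizon times are incompatible with the boundary conditions. An effect of anisotropy on the surface has to be sought in non-separable solutions.

\section{\label{sec5}Physical analysis}
In this section and the next, $V$, $W$ and $H$ denote surface values.

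\subsection{Ordering of collapse}
Consider admissible data on a common path with $\Pi_1\le\Pi_2$ and $C_1\le C_2$. As long as $H_2>0$, Eq.~(\ref{yord}) gives
\begin{equation}
\dot W_2=\Phi(s,W_2,y_1)-2(y_2-y_1)H_2\le\Phi(s,W_2,y_1).
\end{equation}
For continuous $\Phi$, a function obeying $\dot W\le\Phi$ stays at or below the maximal solution of $\dot W=\Phi$ if it does so initially (Ref.~\cite{Hartman}, Theorem~III.4.1). Hence $W_2\le W_1$.

Where both functions are positive, the difference $d=W_1-W_2$ satisfies $\dot d=Ld+2(y_2-y_1)H_2$ with $L$ continuous. Thus $d>0$ after any stage at which $y_2>y_1$. The mass and the redshift are increasing functions of $V$ at fixed $s$. The horizon forms at the first stage $s_{bh}$ at which $V=\Gamma$, and
\begin{equation}
m_{bh}=\tfrac12R_0e^{-s_{bh}},\qquad \tau(s_{bh})-\tau(s)=\int_s^{s_{bh}}\frac{R_0e^{-s'}}{V(s')}\,ds' .
\end{equation}
We have proved the following.

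\begin{result}\label{r1}
Let two stars follow the same path with $\Pi_1\le\Pi_2$ and $C_1\le C_2$. Let them start outside their horizons, either from rest or with $V_2\le V_1$. While star 2 contracts and star 1 is outside its horizon, the surface speed, mass and redshift of star 2 do not exceed those of star 1 at the same stage. If star 2 forms a black hole, so does star 1, and $m_{bh,2}\le m_{bh,1}$. The proper time from any common stage to the horizon is then at least as long for star 2. The inequalities are strict once the anisotropies have differed anywhere in the star.
\end{result}

As an application, take the homologous path with $C=C_0/f^2$ and $\Pi=\Pi_0f^{-k}$, where $\Pi_0\not\equiv0$ has one sign. We compare with Eq.~(\ref{sep}), which also describes a separable isotropic star of the same mass and radius. For admissible data we find:
\begin{itemize}
\item Case I ($k>2$): $p_r\ge p_t$ gives an earlier horizon and $m_{bh}>2M^2/R_0$. For $p_t\ge p_r$ the horizon is delayed, with $m_{bh}<2M^2/R_0$, or it does not form.
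\item Case II ($k=2$): the anisotropy has no effect on the surface motion.
\item Case III ($k<2$): the two signs exchange the roles they have in Case I.
\end{itemize}

\subsection{Threshold of black hole formation}
We now find how large the effect can be. Take any regular static star with $A_0'\ge0$, follow its homologous path, and let additional tangential stress develop:
\begin{equation}
\Pi=\frac{\Pi_0(r)+\alpha\,g(s)\,r^2w(r)}{f^2},\qquad C=\frac{C_0}{f^2},\qquad\alpha\ge0 .\label{fam}
\end{equation}
Here $w$ is any positive smooth function of $r^2$. The growth law $g$ is smooth and non-decreasing. It vanishes for $s\le s_1$ and is positive afterwards, where $0<s_1<s_{\rm sep}$.

Put $\beta=\alpha g(s)$ and $X=\int_0^rrB_0\,dr$. The lapse is $A=R_0f\,u(r,\beta)/[V u(R_0,\beta)]$, where
\begin{equation}
u_{XX}=\left(\frac{\Pi_0-S_0}{r^2}+\beta w\right)u,\qquad u=1,\quad u_X=C_0\quad\text{at }r=0 .\label{u}
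\end{equation}
By Section~\ref{sec3}, $u>0$ and $y(r,\beta)=r^2u_X/u\ge0$. Heat therefore flows outwards everywhere. Equation~(\ref{sturm}) gives
\begin{equation}
\partial_\beta y=\frac{r^2}{u^2}\int_0^Xwu^2\,dX>0\qquad(r>0).\label{dy}
\end{equation}
We write $\eta(\beta)=y(R_0,\beta)$, so that $\eta(0)=y_0$. When the coefficient in Eq.~(\ref{u}) exceeds a constant $N^2$, comparison gives $u_X/u\ge N\tanh NX$. Hence $\eta\to\infty$ as $\beta\to\infty$.

Up to $s_1$ the solution is (\ref{sep}). After that it obeys Eq.~(\ref{Veq}) with $y=\eta(\alpha g)\ge y_0$, and it depends smoothly on $\alpha$ while $V>0$. For $0<V<\Gamma_0$,
\begin{equation}
F_V=\frac12+\frac{\Gamma_0(y-y_0)}{V^2}\ge\frac12,\qquad F_y=1-\frac{\Gamma_0}{V}<0 .\label{FV}
\end{equation}
For $y>y_0$, the function $F$ has one zero in this range,
\begin{equation}
V_*(y)=\sqrt{(y+\Gamma_0)^2-1}-y,\qquad dV_*/dy=-F_y/F_V>0 .
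\end{equation}

Let ${\cal B}$ be the set of $\alpha$ for which $V$ reaches $\Gamma_0$. Let ${\cal H}$ be the set for which $V$ first reaches zero, at a finite stage.

The set ${\cal B}$ contains $0$ and is an interval by Result~\ref{r1}. The crossing is transversal, with $\dot V=1/(2\Gamma_0)$. Hence ${\cal B}$ is open in $[0,\infty)$ and $m_{bh}$ is continuous on it.

The set ${\cal H}$ is also open. Indeed, at a halt $\dot W=-2\Gamma_0(y-y_0)<0$, and $\dot W$ stays below a negative constant for small $W$ and nearby $(s,\alpha)$. Moreover, ${\cal H}$ contains all large $\alpha$. On a closed subinterval of $(s_1,s_{\rm sep})$ we have $V\le V_{\rm sep}<\Gamma_0$, and so $\dot W\le1-2y(\Gamma_0-V_{\rm sep})$, which tends uniformly to $-\infty$.

By connectedness some $\alpha_c$ lies in neither set, and its solution has $0<V<\Gamma_0$ for all $s>0$. Suppose that two values had this property. By Result~\ref{r1} and Eq.~(\ref{FV}), the difference $d$ of their speeds would obey $d>0$ and $\dot d\ge d/2$ for $s>s_1$. This is impossible because $d$ is bounded. Hence ${\cal B}=[0,\alpha_c)$ and ${\cal H}=(\alpha_c,\infty)$. Continuous dependence on $\alpha$ gives $s_{bh}\to\infty$ as $\alpha\uparrow\alpha_c$.

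The critical solution satisfies $V\ge V_*(y)$ for $s>s_1$. Otherwise $\dot V$ would be negative and, by Eq.~(\ref{FV}), decreasing, which forces a halt. Thus $V$ is bounded away from zero at late stages, and $R=0$ is reached in finite proper time.

Suppose finally that $g=1$ for $s\ge s_2$. Then $\eta=\eta(\alpha)$ is constant for $s\ge s_2$, and Eq.~(\ref{Veq}) separates:
\begin{equation}
ds=\left[\frac{\gamma}{V-V_*}+\frac{2-\gamma}{V+V_*+2\eta}\right]dV,\qquad \gamma=\frac{V_*}{V_*+\eta}.
\end{equation}
The only solution which stays in $(0,\Gamma_0)$ is $V=V_*$. Its metric is $e^{-2s}$ times a metric independent of $s$, and so it is self-similar. For $\alpha$ slightly below $\alpha_c$, with $\bar V=V(s_2)$, integration up to $V=\Gamma_0$ gives
\begin{equation}
m_{bh}=\frac{R_0e^{-s_2}}{2}\left(\frac{\bar V-V_*}{\Gamma_0-V_*}\right)^{\gamma}\left(\frac{\bar V+V_*+2\eta}{\Gamma_0+V_*+2\eta}\right)^{2-\gamma}.
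\end{equation}
The smooth function $\bar V-V_*$ has a simple zero at $\alpha_c$, because $d\bar V/d\alpha\le0$ and $dV_*/d\alpha>0$. Also $(\alpha_c-\alpha)^{\gamma(\alpha)-\gamma(\alpha_c)}\to1$. This completes the proof of the next statement.

\begin{result}\label{r2}
Every family (\ref{fam}) has a unique critical value $\alpha_c\in(0,\infty)$.
\begin{itemize}
\item For $0\le\alpha<\alpha_c$ a black hole forms. Its mass decreases continuously and strictly from $2M^2/R_0$ to zero.
\item For $\alpha=\alpha_c$ the surface stays outside the horizon, while its radius and mass go to zero within a finite proper time of the stage $s_1$.
\item For $\alpha>\alpha_c$ the contraction halts at a positive radius $R>2m$.
\end{itemize}
If $g=1$ at late stages, the critical solution is self-similar there. With $\eta_c=\eta(\alpha_c)$ and a constant $K>0$, we then have, as $\alpha\uparrow\alpha_c$,
\begin{equation}
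m_{bh}\sim K(\alpha_c-\alpha)^{\gamma_c},\qquad \gamma_c=1-\frac{\eta_c}{\sqrt{(\eta_c+\Gamma_0)^2-1}}\in(0,1).\label{scal}
\end{equation}
\end{result}

The critical solution is of the horizon-free type found by Banerjee, Chatterjee and Dadhich~\cite{BCD}. The quadrature and the instability of their model are given in Ref.~\cite{PGL}. Here such a solution is reached from a static star by tuning the anisotropy. Mass scaling caused by an unstable self-similar solution is familiar from critical collapse~\cite{Choptuik,KHA}, and an analytic thin shell model with critical behaviour appears in Ref.~\cite{KM}.

For the isotropic Finch--Skea star the lapse is explicit. We set its curvature length to one, so that $B_0=\zeta=\sqrt{1+r^2}$. For $R_0<1$ we may take $w=(2-\zeta^2)/\zeta^6$, and Eq.~(\ref{u}) becomes
\begin{equation}
u_{\zeta\zeta}-\frac2\zeta u_\zeta+\left(1+\beta-\frac{2\beta}{\zeta^2}\right)u=0 .
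\end{equation}
Its solutions are $\zeta^{3/2}$ times Bessel functions of order $\frac12\sqrt{9+8\beta}$ and argument $\sqrt{1+\beta}\,\zeta$. These are the static potentials of Ref.~\cite{SD}, but now the order and the argument change during the collapse.

\subsection{Energy conditions}
Suppose, in addition, that the static star has non-negative pressures $p_{r0}$, $p_{t0}$, and that on $[0,R_0]$
\begin{equation}
6\pi\left[\rho_0-\max(p_{r0},p_{t0})\right]>\mu^2,\qquad \mu=\max\left(\frac{A_0'}{A_0B_0},\frac{n}{A_0}\right).\label{seed}
\end{equation}
Choose $g(s)=G(s/\epsilon)$, where $G$ rises from $0$ to $1$ on $[1,2]$. At $\alpha_c$ we have $V_*=V(2\epsilon)\le V_{\rm sep}(2\epsilon)=O(\epsilon)$. The equation $F(V_*,\eta_c)=0$ reads
\begin{equation}
2(\Gamma_0-V_*)(\eta_c-y_0)=V_*^2+2y_0V_* .
\end{equation}
Hence $\eta_c-y_0=O(\epsilon)$, and Eq.~(\ref{dy}) gives $\alpha_c=O(\epsilon)$.

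Put $\nu=u(R_0,\beta)/u(r,\beta)$ and $h=-Df=V\nu/R_0$. Equations~(\ref{rho})--(\ref{q}) and (\ref{Veq}) yield
\begin{eqnarray}
8\pi f^2\rho&=&8\pi\rho_0+3h^2,\qquad 8\pi f^2q=2h\,y(r,\beta)/r,\label{m1}\\
8\pi f^2p_r&=&8\pi p_{r0}+\frac{2[y(r,\beta)-y(r,0)]}{r^2B_0}+\frac{2\nu^2}{R_0^2}\left[\eta V-\Gamma_0(\eta-y_0)\right]\nonumber\\
&&+\,2h^2\alpha\dot g\,\partial_\beta\ln\nu ,\label{m2}
\end{eqnarray}
and $p_t$ follows from Eq.~(\ref{fam}).

First set $\alpha=0$. Then $8\pi f^2p_i=8\pi p_{i0}+2hn/A_0\ge0$ for $i=r,t$. Both $8\pi f^2(\rho-q-p_i)$ and $8\pi f^2(\rho-2q)$ are at least
\begin{equation}
8\pi(\rho_0-p_{i0})+3h^2-4\mu h\ \ge\ 8\pi(\rho_0-p_{i0})-\tfrac43\mu^2>0 .
\end{equation}
Therefore
\begin{equation}
\rho-q>|p_r|,\ |p_t|,\qquad \rho+p_r>2q,\qquad \rho+p_r+2p_t>2q .\label{ec}
\end{equation}
After multiplication by $f^2$, these hold with a uniform margin on the compact set $0\le r\le R_0$, $0\le V\le\Gamma_0$.

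Now let $0\le\alpha\le\alpha_c$. The last term of Eq.~(\ref{m2}) is present only for $s\le2\epsilon$, where $h=O(\epsilon)$ and $\alpha\dot g=O(1)$. All other terms are smooth in $(r,V,\beta)$, and $\beta=O(\epsilon)$. Hence the inequalities (\ref{ec}) persist for small $\epsilon$, uniformly in $\alpha$ and $s$.

These inequalities imply the energy conditions. Put $E=\sqrt{(\rho+p_r)^2-4q^2}\ge\rho+p_r-2q>0$. The stress tensor is diagonalizable, with density $\tilde\rho=(\rho-p_r+E)/2\ge\rho-q$ and radial pressure $\tilde p=E-\tilde\rho$. Then (\ref{ec}) gives $\tilde\rho>|\tilde p|$, $\tilde\rho>|p_t|$ and $\tilde\rho+\tilde p+2p_t>0$.

It remains to exhibit stars obeying (\ref{seed}). The isotropic Finch--Skea star has $A_0\propto\cos\psi+\zeta\sin\psi$, with $\psi=\zeta+{\rm const}$. Writing $j=\zeta\tan\psi$, we have
\begin{equation}
8\pi\zeta^2\rho_0=\frac{3+r^2}{1+r^2},\qquad 8\pi\zeta^2p_0=\frac{1-j}{1+j},\qquad \frac{A_0'}{A_0B_0}=\frac{r}{\zeta(1+j)},
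\end{equation}
with $j=1$ at the surface. Let $2M/R_0\le1/2$, that is, $R_0\le1$. Then
\[
\pi/4>\psi\ge\arctan(1/\sqrt2)-(\sqrt2-1)>1/5 .
\]
So $1/5<j\le1$, which gives $p_0\ge0$ and $6\pi(\rho_0-p_0)>1/\zeta^2$. Moreover,
\[
\frac{n}{A_0}=\frac{R_0\cos\psi_\Sigma}{\zeta_\Sigma(1+j)\cos\psi},
\]
so that $\mu<5/(6\zeta)$. Thus (\ref{seed}) holds.

\begin{result}\label{r3}
Let the initial star satisfy (\ref{seed}). For all small $\epsilon$, the solutions with $0\le\alpha\le\alpha_c$ obey the dominant and strong energy conditions throughout the star, up to horizon formation, or at all stages if $\alpha=\alpha_c$. The added anisotropy is at most $O(\epsilon)\rho$, while $m_{bh}$ takes every value in $(0,2M^2/R_0]$.
\end{result}

This covers the isotropic star of Ref.~\cite{SD}, for which $2M/R_0\simeq0.479$.

\subsection{A bound independent of the path}
We now leave the path and the central cooling unrestricted. Consider any regular shear-free star which obeys, on every shell,
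\begin{equation}
\Gamma\le1,\qquad \rho\le\frac{3m}{4\pi R^3},\qquad 8\pi R^2(p_t-p_r)\le\lambda,\label{hyp}
\end{equation}
with a constant $\lambda\ge0$. The first condition holds if no shell exceeds its escape speed, $V^2\le2m/R$. The second is Buchdahl's condition that the density does not exceed the enclosed mean density. By Eq.~(\ref{rho}) it is equivalent to $S\ge0$.

Equation~(\ref{lin}) gives
\begin{equation}
R\,\delta y=2\Gamma y-y^2+R^2(\Pi-S).
\end{equation}
The right side is negative whenever $y>Y\equiv1+\sqrt{1+\lambda}$. Since $y=0$ at the centre, $y\le Y$ everywhere. For $H>0$, Eq.~(\ref{Heq}) then yields
\begin{equation}
2R\,DH\le-P(H),\qquad P(H)=1-2(1+Y)H+H^2=(H_*-H)(H_*^{-1}-H),\label{P}
\end{equation}
where $H_*=1+Y-\sqrt{Y^2+2Y}$.

Suppose that $0<H_1<H_*$ at an instant when the surface has radius $R_1$. Then $H$ decreases from that instant on, and
\begin{equation}
-D\ln R=\frac{\Gamma-H}{R}\le\frac{2(1-H)}{P(H)}\,(-DH).\label{lnR}
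\end{equation}
Integrating by partial fractions, we find that as long as $H\ge0$,
\begin{equation}
R\ge R_{\min}=R_1\left(1-\frac{H_1}{H_*}\right)^{\gamma_*}(1-H_1H_*)^{2-\gamma_*},\qquad \gamma_*=\frac{2H_*}{1+H_*}.\label{Rmin}
\end{equation}
If the surface does not expand, Eq.~(\ref{P}) also shows that $H$ reaches zero within the proper time $2R_1H_1/P(H_1)$.

To show that $H_*$ and $R_{\min}$ are optimal, we use slices of constant curvature, as in Ref.~\cite{Maiti}:
\begin{equation}
R=rB=R_0e^{-s}\,\frac{(1+\chi)r}{1+\chi r^2},\qquad 0\le r\le1 .
\end{equation}
Here $\chi(s)$ is smooth and non-increasing, with $\chi(0)=1/3$, $\dot\chi(0)<0$ and $\chi=0$ for $s\ge1$. This path is shear-free. It has $S=0$, $\Gamma=(1-\chi r^2)/(1+\chi r^2)$ and $x=R^2/(1+\Gamma)$. Take $A\propto(1+\xi x)^{Y/2}$ with $\xi(s)>0$. Then
\begin{equation}
y=\frac{Y\xi R^2}{2(1+\xi x)}<Y,\qquad R^2\Pi=\left(1-\frac2Y\right)y^2\le\lambda .
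\end{equation}
So (\ref{hyp}) holds, and $q\ge0$ by Eq.~(\ref{heat}). By choosing $\xi$ we can give $y_\Sigma$ any value in $(0,Y(1+\Gamma_\Sigma)/2)$. Any function $H(s)$ is therefore realized if the value $y_\Sigma=(m/R+V\dot H)/H$ required by Eq.~(\ref{Heq}) lies in that range.

For $s\le1$ we keep $H=1/2$. This requires $y_\Sigma=5/4-\Gamma_\Sigma\in[1/4,3/4]$, which is allowed. The collapse starts from a static star of uniform density, since $V=\Gamma_\Sigma-1/2$ vanishes linearly at $s=0$. For $s\ge1$ the requirement is
\begin{equation}
y_\Sigma=\frac{(1-H)^2}{2H}+\frac{(1-H)\dot H}{H}\in(0,Y).
\end{equation}
The first term lies in $(0,Y)$ for $H_*<H<1$. We may thus lower $H$ slowly to any $H_2\in(H_*,1/2)$ and keep it there. The surface then never reaches its horizon.

Alternatively, just below $H_2$ we may join smoothly to a solution with constant $y_\Sigma=Y_2\equiv(1-H_2)^2/(2H_2)$. Along it $H$ falls to zero, and Eqs.~(\ref{P}) and (\ref{lnR}) are equalities with $Y_2$ in place of $Y$. As $H_2\downarrow H_*$, the ratio of its horizon radius to $R_{\min}$ tends to one. We conclude:

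\begin{result}\label{r4}
Let a contracting shear-free radiating star remain regular and satisfy (\ref{hyp}). If its surface redshift ever exceeds
\begin{equation}
z_*=Y+\sqrt{Y^2+2Y},\qquad Y=1+\sqrt{1+\lambda},
\end{equation}
it forms a black hole in finite proper time, with $m_{bh}\ge R_{\min}/2$. Neither bound can be improved, even among stars which start from a static state and have outward heat flow. For $p_r\ge p_t$ we have $z_*=2+2\sqrt2$ and $\gamma_*=1-1/\sqrt2$.
\end{result}

The corresponding static limits are Buchdahl's $z=2$ and its anisotropic extensions~\cite{Buchdahl,BL,Iv02}. Radiation raises the limit to about $4.83$, and tangential stress raises it further, with $z_*\sim2\sqrt\lambda$ for large $\lambda$.

\section{\label{sec6}Thermal behaviour}
We use the Maxwell--Cattaneo law~\cite{Maartens}
\begin{equation}
\tau_rDq+q=-\frac{\kappa}{A}\,\delta(AT),\qquad \kappa=\kappa_0T^\omega,
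\end{equation}
with constants $\tau_r\ge0$, $\kappa_0>0$ and $\omega>-1$. The case $\tau_r=0$ was considered in Ref.~\cite{SD}. We let the surface radiate as a black body, $\sigma_{SB}T_\Sigma^4=q_\Sigma$. Integration along a slice, as in Ref.~\cite{GG}, gives
\begin{equation}
T^{\omega+1}(r)=\left[\frac{A_\Sigma T_\Sigma}{A(r)}\right]^{\omega+1}+\frac{\omega+1}{\kappa_0}\int_r^{r_\Sigma}\left[\frac{A(r')}{A(r)}\right]^{\omega+1}(q+\tau_rDq)\,B\,dr' .\label{T}
\end{equation}
On the homologous path, at stages where the profile $y(r)$ does not change, Eq.~(\ref{m1}) gives
\begin{equation}
q=\frac{V\nu y}{4\pi rR_0f^2},\qquad Dq=\frac{\nu(2V+\dot V)}{R_0f}\,q,\qquad \frac{A(r')}{A(r)}=\exp\int_r^{r'}\frac{yB_0}{r''}\,dr'',
\end{equation}
where $\nu=A_\Sigma/A$. The collapse rate is $|\Theta|=3V\nu/(R_0f)$. For fixed positive $V$ and $\dot V$, it follows that $|\Theta|$ and both terms of Eq.~(\ref{T}) are non-decreasing in the profile $y\ge0$, and that $|\Theta|$ and $T$ increase strictly as $f$ decreases.

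We apply this twice. First, take two separable stars with the same $B_0$ and $R_0$, with $A_0'\ge0$, and with $\Pi_1\le\Pi_2$. They share $V_{\rm sep}$ and the surface value $y_0$. Integrating Eq.~(\ref{sturm}) \emph{inwards} from the surface gives $y_1\ge y_2$.

Second, take the family (\ref{fam}) with $g=1$ for $s\ge s_2$, where $s_2\le s_{\rm sep}$. At horizon formation $\beta=\alpha$, $V=\Gamma_0$ and $\dot V=1/(2\Gamma_0)$ for every $\alpha<\alpha_c$. The profile $y$ increases with $\alpha$ by Eq.~(\ref{dy}), and $f$ decreases by Result~\ref{r2}. We obtain:

\begin{result}\label{r5}
For every relaxation time $\tau_r\ge0$, the following hold.
\begin{itemize}
\item Of two such separable stars, the one with larger $p_r-p_t$ is at least as hot, and contracts at least as fast, at every point and stage. Their surface temperatures are equal.
\item In the family (\ref{fam}) just described, the temperature of every shell at horizon formation increases strictly with $\alpha$. At the surface $\sigma_{SB}T_\Sigma^4=\eta\Gamma_0/(16\pi m_{bh}^2)$, so that $T_\Sigma$ diverges as $(\alpha_c-\alpha)^{-\gamma_c/2}$.
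\end{itemize}
\end{result}

\section{\label{sec7}Discussions}
On a given path, anisotropy acts on the surface of a radiating star only through the surface acceleration. Initial equilibrium fixes that acceleration in terms of $M$ and $R_0$, and separability then keeps $Ra$ constant. For this reason anisotropy changes the interior of the separable model but not the motion of its surface. Without separability, tangential stress slows the collapse and increases the radiated energy, and it can remove the black hole altogether.

The results have definite limits. As in Ref.~\cite{SD}, no equation of state is imposed, and the temperature comes from the transport law alone. Results~\ref{r1}--\ref{r3} compare stars on a common path, and the exponent (\ref{scal}) depends on the final self-similar solution. We have not followed the supercritical solutions beyond their halt. Result~\ref{r4} holds for every path, but it uses no energy condition, and we claim none for the solutions which show its sharpness. With shear, the quantity that orders the collapse is the combination (\ref{Pi}). Whether $p_t-p_r$ alone does so for a given material remains open.

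\begin{thebibliography}{99}
\bibitem{OS} J. R. Oppenheimer and H. Snyder, Phys. Rev. {\bf 56}, 455 (1939).
\bibitem{Vaidya} P. C. Vaidya, Proc. Indian Acad. Sci. A {\bf 33}, 264 (1951).
\bibitem{Santos} N. O. Santos, Mon. Not. R. Astron. Soc. {\bf 216}, 403 (1985).
\bibitem{OSK} A. K. G. de Oliveira, N. O. Santos and C. A. Kolassis, Mon. Not. R. Astron. Soc. {\bf 216}, 1001 (1985).
\bibitem{Bonnor} W. B. Bonnor, A. K. G. de Oliveira and N. O. Santos, Phys. Rep. {\bf 181}, 269 (1989).
\bibitem{BL} R. L. Bowers and E. P. T. Liang, Astrophys. J. {\bf 188}, 657 (1974).
\bibitem{HS} L. Herrera and N. O. Santos, Phys. Rep. {\bf 286}, 53 (1997).
\bibitem{SD} R. Sharma and S. Das, arXiv:1304.7765.
\bibitem{FS} M. R. Finch and J. E. F. Skea, Class. Quantum Grav. {\bf 6}, 467 (1989).
\bibitem{Reddy} K. P. Reddy, M. Govender and S. D. Maharaj, Gen. Relativ. Gravit. {\bf 47}, 35 (2015).
\bibitem{Das} \emph{Gravitational collapse of anisotropic stars}, arXiv:2012.14084.
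\bibitem{Fate} \emph{The final fate of anisotropic-dissipative gravitational collapse}, arXiv:2511.00890.
\bibitem{ST} R. Sharma and R. Tikekar, arXiv:1206.6012.
\bibitem{NG} N. F. Naidu and M. Govender, arXiv:1602.02874.
\bibitem{GGM} K. S. Govinder, M. Govender and S. D. Maharaj, arXiv:2609.02655.
\bibitem{Gov} M. Govender, arXiv:2611.39698.
\bibitem{Buchdahl} H. A. Buchdahl, Phys. Rev. {\bf 116}, 1027 (1959).
\bibitem{MS} C. W. Misner and D. H. Sharp, Phys. Rev. {\bf 136}, B571 (1964).
\bibitem{Iv16} B. V. Ivanov, Int. J. Mod. Phys. D {\bf 25}, 1650049 (2016).
\bibitem{Iv19} B. V. Ivanov, Eur. Phys. J. C {\bf 79}, 520 (2019).
\bibitem{Hartman} P. Hartman, \emph{Ordinary Differential Equations} (Wiley, New York, 1964).
\bibitem{BCD} A. Banerjee, S. Chatterjee and N. Dadhich, Mod. Phys. Lett. A {\bf 17}, 2335 (2002).
\bibitem{PGL} A. Paliathanasis, M. Govender and G. Leon, arXiv:2105.03970.
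\bibitem{Choptuik} M. W. Choptuik, Phys. Rev. Lett. {\bf 70}, 9 (1993).
\bibitem{KHA} T. Koike, T. Hara and S. Adachi, Phys. Rev. Lett. {\bf 74}, 5170 (1995).
\bibitem{KM} T. Koike and T. Mishima, arXiv:gr-qc/9409045.
\bibitem{Maiti} S. R. Maiti, Phys. Rev. D {\bf 25}, 2518 (1982).
\bibitem{Iv02} B. V. Ivanov, arXiv:gr-qc/0201090.
\bibitem{Maartens} R. Maartens, arXiv:astro-ph/9609119.
\bibitem{GG} K. S. Govinder and M. Govender, Phys. Lett. A {\bf 283}, 71 (2001).
\end{thebibliography}

\end{document}
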